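# Asymptotically good locally testable lattices, and a threshold at p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Cheraghchi, Gandikota and Grigorescu bounded the query complexity of testing code-formula lattices. They asked whether an asymptotically good family of lattices can be tested with constantly many queries. We sharpen their bounds and show that code-formula lattices are never asymptotically good. We then answer their question. With no restriction on the noise, the answer is no. If the noise has bounded $r$-th moment, $r<\infty$, then good lattices with constant-query $\ell_p$-testers exist if and only if $p<\min\{2,r\}$. In that range our testers are optimal up to a constant factor. Outside it we determine the optimal exponent of $n$.

## 1. Introduction

### 1.1 The model and previous results

Let $1\le p<\infty$ and let $L\subseteq\mathbb Z^n$ be a lattice. A point $t\in\mathbb R^n$ is *$\varepsilon$-far* if $\operatorname{dist}_p(t,L)\ge\varepsilon n^{1/p}$. A *tester* queries coordinates of $t$, possibly adaptively. It must accept lattice points and reject $\varepsilon$-far points, each with probability at least $2/3$. Let $Q_p(L;\varepsilon)$ be the least number of queries that suffices.

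A family of lattices with $n\to\infty$ is *good in $\ell_p$* if there are constants $R,\delta>0$ such that:

- at least $2^{Rn}$ lattice points satisfy $\|v\|_p\le n^{1/p}$;
- every nonzero lattice point satisfies $\|v\|_p\ge\delta n^{1/p}$.

These definitions are from [CCGG], whose Question 1 asks whether a good family can be tested with constantly many queries.

The main results of [CCGG] towards this question concern *code-formula lattices*
$$L=C_0+2C_1+\dots+2^{m-1}C_{m-1}+2^m\mathbb Z^n .$$
Here $C_0\subseteq C_1\subseteq\cdots$ are binary linear codes, $C_i=\{0,1\}^n$ for $i\ge m$, and the coordinatewise product of any two words of $C_i$ lies in $C_{i+1}$. Let $q_i(\delta)$ be the query complexity of testing $C_i$ at relative Hamming distance $\delta$. Theorems 1.1 and 1.2 of [CCGG] give
$$\Omega\Big(\frac1\varepsilon+\max_i q_i(\varepsilon)\Big)\le Q_1(L;\varepsilon)\le O\Big(\frac1\varepsilon+\sum_{i<m}q_i\Big(\frac{\varepsilon}{m2^{i+1}}\Big)\Big).\tag{1}$$
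For Reed–Muller codes of top degree $k$, they deduce the bounds $\Omega(2^k)$ and $O(2^k/\varepsilon)$.

Later, Kaufman and Mass [KM] obtained lattices of linear distance from high-dimensional expanders, without a constant-rate guarantee. Dinur, Evra, Livne, Lubotzky and Mozes [DELLM] and Panteleev and Kalachev [PK] constructed good locally testable codes over finite fields. Those codes do not answer the question. The lattice $C+2\mathbb Z^n$ has bounded minimum distance, and over $\mathbb Z$ closeness in Hamming distance does not imply closeness in $\ell_p$. We know of no earlier improvement of (1) or answer to Question 1.

### 1.2 New results

Question 1 has an elementary obstruction. In a good lattice, changing a single coordinate by $\varepsilon n^{1/p}$ produces an $\varepsilon$-far point whenever $\varepsilon\le\delta/2$. Some restriction on the noise is therefore necessary.

For $1\le r\le\infty$, let $Q_{p,r}(L;\varepsilon,B)$ be the query complexity under the promise
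$$\operatorname{dist}_r(t,L)\le Bn^{1/r}.$$
Thus the input is an arbitrary lattice point plus adversarial real noise with bounded $r$-th moment. The case $r=2$ is the noise power budget used to motivate the model in [CCGG]. The case $r=\infty$ is an amplitude bound. For a code-formula lattice the promise is vacuous once $B\ge2^{m-1}$.

**Theorem 1 (construction).** Fix $1\le p_0<2$ and $0<R<1$. There is an explicit infinite family of lattices $L\subseteq\mathbb Z^n$ such that $|L\cap\{-1,0,1\}^n|\ge2^{Rn}$ and every nonzero lattice vector has $\Omega(n)$ nonzero entries. In particular, the family is good in every $\ell_p$. For all $1\le p<r\le\infty$ and $0<\varepsilon\le B$,
$$Q_{p,r}(L;\varepsilon,B)=\begin{cases}O\big((B/\varepsilon)^{1/(1/p-1/r)}\big),&p\le p_0,\\[2pt] O_{\varepsilon,B,r}\big(n^{(1/p_0-1/p)/(1/p_0-1/r)}\big),&p>p_0.\end{cases}$$
The testers are non-adaptive and always accept lattice points.

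**Theorem 2 (lower bounds).** Fix $p$, $r$ and any family that is good in $\ell_p$. There are $\varepsilon_0,B_0>0$ such that the following hold for $\varepsilon\le\varepsilon_0$, $B\ge\varepsilon$ and large $n$.

- **(a)** $Q_p\ge n/3$. If $r\le p$, then also $Q_{p,r}\ge n/3$.
- **(b)** If $p<r\le\infty$, then $Q_{p,r}=\Omega\big(\min\{n,(B/\varepsilon)^{1/(1/p-1/r)}\}\big)$.
- **(c)** If $2<p<r<\infty$ and $B\ge B_0$, then $Q_{p,r}=\Omega(n^\alpha)$, where $\alpha=\frac{1/2-1/p}{1/2-1/r}$.
- **(d)** If $p=2<r<\infty$ and $B\ge B_0$, then $Q_{p,r}=\Omega\big((\log n)^{r/(r-2)}\big)$.

Part (d), and no other part, uses a theorem from a recent preprint of Letwin, Reis and Rothvoss [LRR].

Taking $p_0$ close to $2$ gives the following picture for finite $r$. Here $\theta>0$ is arbitrary, and the family may depend on it.

| Range | Every good family needs | Some good family achieves |
|---|---|---|
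| $r\le p$ | $n/3$ | $n$ |
| $p<\min\{2,r\}$ | $\Omega(\min\{n,(B/\varepsilon)^{pr/(r-p)}\})$ | $O((B/\varepsilon)^{pr/(r-p)})$ |
| $p=2<r$ | $\Omega((\log n)^{r/(r-2)})$ | $O(n^\theta)$ |
| $2<p<r$ | $\Omega(n^\alpha)$ | $O(n^{\alpha+\theta})$ |

**Corollary.** Let $1\le p,r<\infty$. Some family that is good in $\ell_p$ has $Q_{p,r}(L;\varepsilon,B)=O_{\varepsilon,B}(1)$ for all $\varepsilon,B$ if and only if $p<\min\{2,r\}$.

Our last theorem improves (1) in the original model, with no promise. Put $w_i=\max\{1,2^{i-1}\}$ and
$$S(\varepsilon)=\min\Big\{\sum_{i<m}q_i(\delta_i):\ \delta_i>0,\ \sum_{i<m}2^{ip}\delta_i\le\varepsilon^p\Big\}.$$

**Theorem 3 (code-formula lattices).** Let $L$ be a code-formula lattice and let $0<\varepsilon\le1$.

- **(a)** $Q_p(L;\varepsilon)\ge\max_i q_i\big((\varepsilon/w_i)^p\big)$.
- **(b)** $S(14\varepsilon)/(4m^2)\le Q_p(L;\varepsilon)\le O\big(\varepsilon^{-p}+S(\varepsilon/4)\big)$.
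- **(c)** Suppose the $C_i$ are Reed–Muller codes of degrees $k_0<\dots<k_{m-1}=k\le\frac13\log_2n$. For $\varepsilon\le1/4$ and large $n$,
$$Q_p(L;\varepsilon)=\Theta_p\big(\min\{n,\ 2^k+(2^m/\varepsilon)^p\}\big).$$
- **(d)** If $L$ has $2^{Rn}$ points with $\|v\|_p\le n^{1/p}$, then it has a nonzero vector of norm $O_R(1)$. Hence no family of code-formula lattices is good.

Part (a) shows that the exponential loss $2^i$ in the upper bound of (1) is necessary for every tower of codes. Part (d) shows that the route to good lattices proposed in [CCGG] cannot succeed.

## 2. Two elementary tools

We write $x_S$ for the restriction of $x$ to $S$, extended by zero. The first lemma is the standard block-sensitivity argument.

**Lemma 4.** If a tester must accept $0$ and reject $N$ inputs with pairwise disjoint supports, then it makes at least $N/3$ queries.

*Proof.* With the same coins, the runs on $0$ and on $x$ coincide unless the run on $0$ queries the support of $x$. So the run on $0$ meets each of the $N$ supports with probability at least $1/3$. ∎

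**Lemma 5.** For every $\theta>0$ there is $a\in(0,1)$ with the following property. If $s,M\le n$ and $\min\{s,M\}\le an$, then at most $2^{\theta n}$ vectors $v\in\mathbb Z^s$ have $\|v\|_1\le M$.

*Proof.* For every $\tau>0$, the count is at most $e^{\tau M}(\sum_{z\in\mathbb Z}e^{-\tau|z|})^s$. Take $\tau$ small if $s\le an$ and large if $M\le an$. Then take $a$ small. ∎

## 3. The construction: proof of Theorem 1

We place an integer code on the square complex of [DELLM], in the four-partite form used in [PK, LZ]. The proof has two steps. First, a point that passes most local tests differs from a lattice point in few coordinates. Second, the $\ell_p$ norm of a sparse vector is controlled by the $\ell_p$ norm of its syndrome. Only the second step needs $p<2$.

### 3.1 The local code

Fix $p_1\in(p_0,2)$. Choose integers $k\ge c\ge8$ with
$$\frac{12c}{k}\log_2(k+1)\le1-R,\qquad (c-2)^{1/p_1}-(2k^{p_1-1})^{1/p_1}\ge1.\tag{2}$$
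Since $p_1-1<p_1/2<1$, we may take $k$ large and $c=\lceil k^{p_1/2}\rceil$. Set
$$\gamma=\frac1{e^3c^2k^2},\qquad\kappa=\frac{\gamma^2}{8k},$$
and choose $\eta\in(0,\gamma]$ with $(k+1)(\eta/\gamma)^{1/p_0-1/p_1}\le1/4$. These constants do not depend on the local length $d$, which is chosen later.

For a $0/1$ matrix and a set $T$ of columns, let $N(T)$ be the set of rows having a $1$ in some column of $T$.

**Lemma 6.** For every $d\ge k$ there is a $0/1$ matrix $H_0$ with $d$ columns and at most $3cd/k$ rows, with at most $c$ ones per column and $k$ ones per row, such that $|N(T)|\ge(c-2)|T|$ whenever $|T|\le\gamma d$.

*Proof.* Let each column choose $c$ rows independently and uniformly from $\lceil cd/k\rceil$ rows. A set of $s$ columns can fail only if at least $2s$ of its $cs$ choices repeat an earlier choice. Given the past, each choice is a repeat with probability at most $ks/d$. So the total failure probability is at most
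$$\sum_{1\le s\le\gamma d}\Big(\frac{ed}s\Big)^s\Big(\frac{ec}2\Big)^{2s}\Big(\frac{ks}d\Big)^{2s}\le\sum_{s\ge1}4^{-s}<1.$$
Now split each row into as few rows of weight at most $k$ as possible. This adds at most $cd/k$ rows and does not decrease any $|N(T)|$. ∎

A *unique neighbour* of $T$ is a row with exactly one $1$ in $T$. Counting ones shows that a set with $|T|\le\gamma d$ has at least $(c-4)|T|$ unique neighbours.

Let $\mathcal C=\{x\in\mathbb Z^d:H_0x=0\}$. Every nonzero word of $\mathcal C$ therefore has more than $\gamma d$ nonzero entries. Call an integer $d\times d$ matrix a *tensor word* if all its rows and columns lie in $\mathcal C$.

The next lemma adapts an argument of Dinur, Sudan and Wigderson [DSW] to the integers.

**Lemma 7.** Suppose the rows of $P$ and the columns of $P'$ lie in $\mathcal C$, and $P,P'$ differ in $w$ entries. Then some tensor word $M$ satisfies
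$$\#\{\text{rows where }M\ne P\}+\#\{\text{columns where }M\ne P'\}\le\frac w{\kappa d}.$$

*Proof.* Put $\beta=\gamma/k$, so that $\kappa=\beta\gamma/8$. If $w>\beta\gamma d^2/4$, the right side exceeds $2d$, and $M=0$ works.

Otherwise let $D=P-P'$. Let $I$ and $J$ be the sets of rows and columns of $D$ with more than $\beta d$ nonzero entries. Then $|I|,|J|\le w/(\beta d)\le\gamma d/4$.

The rows of $H_0D=H_0P$ lie in $\mathcal C$. A row of $H_0D$ with index outside $N(I)$ has at most $k\beta d=\gamma d$ nonzero entries, so it vanishes.

Call $T\subseteq[d]$ *confined* if all its unique neighbours lie in $N(I)$. We have three facts:

- The support of each column of $D$ is confined, by the previous paragraph.
- A union of confined sets is confined.
- A confined set of size at most $\gamma d$ has size at most $c|I|/(c-4)\le2|I|\le\gamma d/2$.

Let $T$ be the union of the supports of the columns of $D$ outside $J$. Adding these supports one at a time shows that $|T|\le2|I|$.

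Every nonempty subset of $T$ has a unique neighbour. Hence the columns of $H_0$ in $T$ contain a $|T|\times|T|$ submatrix that is unitriangular after reordering. Inverting it gives an *integer* matrix $E$, zero outside the rows in $T$, such that $EH_0x=x$ for all $x$ supported on $T$.

Set $M=P-EH_0P=P-EH_0D$. Its rows lie in $\mathcal C$. It agrees with $P$ outside the rows in $T$, and with $P'$ outside the columns in $J$. Each row of $H_0M$ thus lies in $\mathcal C$ and is supported on $J$, so it is zero. Hence $M$ is a tensor word. Finally, $|T|+|J|\le3w/(\beta d)\le w/(\kappa d)$. ∎

**Lemma 8.** If $1\le p\le p_0$, $x\in\mathbb R^d$ and $|O|\le\eta d$, then
$$\|x_O\|_p\le\tfrac14\|x\|_p+d\,\|H_0x\|_p .$$

*Proof.* We first show that
$$\|H_0y\|_{p_1}\ge\|y\|_{p_1}\quad\text{if }|\operatorname{supp}y|\le\gamma d.\tag{3}$$
This is a restricted isometry bound of the kind proved by Guruswami, Manohar and Mosheiff [GMM].

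Number the support so that $|y_1|\ge|y_2|\ge\cdots$. The *leader* of a row that meets the support is the first support index it contains. Suppose index $i$ leads $\ell_i$ rows and occurs in $o_i$ other rows. By Lemma 6, $\sum_{i\le j}\ell_i\ge(c-2)j$ and $\sum_{i\le j}o_i\le2j$ for every $j$. Summation by parts gives
$$\sum_i\ell_i|y_i|^{p_1}\ge(c-2)\|y\|_{p_1}^{p_1},\qquad\sum_io_i|y_i|^{p_1}\le2\|y\|_{p_1}^{p_1}.$$
So the leaders' contribution to $H_0y$ has norm at least $(c-2)^{1/p_1}\|y\|_{p_1}$. By Hölder's inequality in each row, the remaining contribution has norm at most $(2k^{p_1-1})^{1/p_1}\|y\|_{p_1}$. Now (2) gives (3).

Let $T$ index the $\lfloor\gamma d\rfloor$ largest entries of $x$ in absolute value, and put $\tau=1/p-1/p_1$. Entries outside $T$ have absolute value at most $(\gamma d)^{-1/p}\|x\|_p$. Hence $\|x_{T^c}\|_{p_1}\le(\gamma d)^{-\tau}\|x\|_p$. Since $H_0$ has operator norm at most $k$ on $\ell_{p_1}$, applying (3) to $x_T$ gives
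$$\|x\|_{p_1}\le\|H_0x\|_{p_1}+(k+1)\|x_{T^c}\|_{p_1}\le\|H_0x\|_p+(k+1)(\gamma d)^{-\tau}\|x\|_p.$$
The lemma follows from $\|x_O\|_p\le(\eta d)^\tau\|x\|_{p_1}$ and the choice of $\eta$. ∎

### 3.2 The lattice

Choose $d\ge k$ such that $d-1$ is a prime congruent to $1$ modulo $4$ and
$$\lambda:=2\sqrt{d-1}\le d\min\{\kappa/4,\eta/2\}.$$
The matrix $H_0$ now has constant size and can be found by exhaustive search.

Lubotzky, Phillips and Sarnak [LPS] give an explicit infinite family of groups $G$ with symmetric generating sets $A$ of size $d$, whose Cayley graphs have all eigenvalues other than $d$ in $[-\lambda,\lambda]$. Thus, for $f,f':G\to\mathbb R_{\ge0}$,
$$\sum_{g\in G,\,a\in A}f(g)f'(ag)\le\frac d{|G|}\|f\|_1\|f'\|_1+\lambda\|f\|_2\|f'\|_2.\tag{4}$$
The same holds with $ga$ in place of $ag$.

The coordinates of our lattice are the $n=|G|d^2$ *squares* $(g,a,b)\in G\times A\times A$. The *vertices* are $G\times\{00,10,01,11\}$. The square $(g,a,b)$ has vertices
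$$(g,00),\quad(ag,10),\quad(gb,01),\quad(agb,11).$$
The squares at any vertex form a $d\times d$ array, with rows indexed by $a$ and columns by $b$. For $j\in\{0,1\}$:

- row $a$ at $(g,0j)$ coincides with row $a$ at $(ag,1j)$;
- column $b$ at $(g,j0)$ coincides with column $b$ at $(gb,j1)$.

Call these shared rows and columns *lines*. Two vertices are *neighbours* if they share a line. There are $4|G|d$ lines. Each vertex has $2d$ of them, and each square lies in four.

Define
$$L=\{x\in\mathbb Z^n:\ x_\ell\in\mathcal C\text{ for every line }\ell\}.$$
Then $L$ is the integer kernel of a $0/1$ matrix $H$ made of one copy of $H_0$ per line. This matrix has at most $12cn/k$ rows, and its operator norm on every $\ell_p$ is at most $4k$.

By (2), $Hx$ takes at most $(k+1)^{12cn/k}\le2^{(1-R)n}$ values on $\{0,1\}^n$. Subtracting one point of a largest fibre from all points of that fibre gives
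$$|L\cap\{-1,0,1\}^n|\ge2^{Rn}.$$

### 3.3 Decoding in Hamming distance

We use the local descent of [DELLM] and analyse it with a quadratic form on the vertices. A vertex-based analysis of codes over finite fields also appears in [GJ, §8].

**Lemma 9.** Suppose the array of $z\in\mathbb Z^n$ is a tensor word at all but at most $s$ vertices, where $8ds<\kappa|G|$. Then some $w\in L$ differs from $z$ in at most $3d^3s$ coordinates.

*Proof.* Assign each vertex $u$ a tensor word $W_u$: the array of $z$ if that is a tensor word, and $0$ otherwise. Call a line *disputed* if the words at its two vertices disagree on it. Initially at most $2ds$ lines are disputed.

While replacing a single $W_u$ by another tensor word reduces the number of disputed lines, do so. This process stops after at most $2ds$ steps. Let $f(u)$ be the final number of disputed lines at $u$. Then $\|f\|_1\le4ds$.

Fix $u$. Form a matrix $P$ from the rows proposed by the neighbours of $u$, and a matrix $P'$ from the columns they propose. By Lemma 7 and the stopping rule, $P$ and $P'$ differ in at least $\kappa d\,f(u)$ squares.

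In each such square, the two neighbours of $u$ disagree, so one of them disagrees with the fourth vertex. The square therefore lies on a disputed line that belongs to a neighbour of $u$ but not to $u$. The neighbour and the line determine the square. Hence
$$\kappa d\,f(u)\le\sum_{u'\sim u}f(u').$$
Multiply by $f(u)$, sum over $u$, and apply (4) to the four pairs of adjacent vertex classes. This gives
$$\kappa d\,\|f\|_2^2\le\frac d{|G|}\|f\|_1^2+2\lambda\|f\|_2^2 .$$
We have $2\lambda\le\kappa d/2$. Also $\|f\|_2^2\ge\|f\|_1$, because $f$ is integer-valued. So either $f=0$ or $\|f\|_1\ge\kappa|G|/2$. The hypothesis excludes the second case.

The words $W_u$ therefore glue to a vector $w\in L$. It can differ from $z$ only at squares of the at most $s+2ds$ vertices that were initially exceptional or were changed. ∎

### 3.4 From Hamming distance to $\ell_p$ distance

The next lemma is in the spirit of the real Tanner codes of Guruswami, Lee and Wigderson [GLW].

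**Lemma 10.** If $1\le p\le p_0$ and $x\in\mathbb R^n$ has at most $\eta|G|/2$ nonzero entries, then $\|x\|_p\le2d\,\|Hx\|_p$.

*Proof.* The square $(g,a,b)$ lies in exactly two row-lines: row $a$ at $(g,00)$ and row $a$ at $(gb,01)$. View it as an edge joining these two lines. For fixed $a$, these edges form the bipartite double cover of the Cayley graph.

Take any nonempty set of edges of $\operatorname{supp}x$ in one such cover, with endpoint sets $U$ and $U'$. Then $|U|,|U'|\le\eta|G|/2$. By (4), the number of these edges is at most
$$\frac{d|U||U'|}{|G|}+\lambda\sqrt{|U||U'|}\le\eta d\,\frac{|U|+|U'|}2.$$
So some endpoint meets at most $\eta d$ of them. Assign those edges to that endpoint, delete them, and repeat.

This partitions $\operatorname{supp}x$ into sets $O_\ell\subseteq\ell$, indexed by row-lines, with $|O_\ell|\le\eta d$. Apply Lemma 8 on each row-line and then use Minkowski's inequality:
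$$\|x\|_p=\Big(\sum_\ell\|x_{O_\ell}\|_p^p\Big)^{1/p}\le\frac{2^{1/p}}4\|x\|_p+d\,\|Hx\|_p.$$
The first coefficient on the right is at most $1/2$. ∎

In particular, every nonzero vector of $L$ has more than $\eta n/(2d^2)$ nonzero entries.

### 3.5 The tester

The *basic test* picks a uniformly random vertex, reads its $d^2$ coordinates, and accepts if and only if they form a tensor word. This includes checking that they are integers. Lattice points are always accepted.

**Proposition 11.** There are constants $\rho_0,K>0$ with the following property. Suppose the basic test rejects $t\in\mathbb R^n$ with probability $\rho\le\rho_0$. Then there is a set $S$ with $|S|\le4\rho n$ such that
$$\operatorname{dist}_p(t,L)\le K\,\|(t-v)_S\|_p\qquad\text{for all }v\in L\text{ and }1\le p\le p_0.$$

*Proof.* Let $S$ be the union of the arrays at the $s=4\rho|G|$ rejecting vertices. Then $|S|\le4\rho n$. Let $z$ be a coordinatewise nearest integer vector to $t$, so $z=t$ at every accepting vertex.

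Choose $\rho_0$ so that $8ds<\kappa|G|$ and $3d^3s\le\eta|G|/2$. Lemmas 9 and 10 then give $w\in L$ with $\|z-w\|_p\le2d\,\|Hz\|_p$.

Fix $v\in L$ and put $y=t-v$. Coordinatewise, $|t-z|\le|y|$ and $|z-v|\le2|y|$. The vector $t-z$ is supported on $S$. Every nonzero entry of $Hz=H(z-v)$ comes from a line contained in $S$. Therefore
$$\|t-z\|_p\le\|y_S\|_p,\qquad\|Hz\|_p\le8k\,\|y_S\|_p .$$
Take $K=1+16dk$. ∎

To finish Theorem 1, let $t$ be $\varepsilon$-far, and let $v\in L$ satisfy $\|t-v\|_r\le Bn^{1/r}$. Put $p'=\min\{p,p_0\}$. Either $\rho>\rho_0$, or Proposition 11 and Hölder's inequality give
$$\varepsilon n^{1/p}\le\operatorname{dist}_p(t,L)\le\operatorname{dist}_{p'}(t,L)\le K(4\rho n)^{1/p'-1/r}Bn^{1/r}.$$
Hence
$$\frac1\rho\le\max\Big\{\frac1{\rho_0},\ 4\Big(\frac{KB}\varepsilon\,n^{1/p'-1/p}\Big)^{1/(1/p'-1/r)}\Big\}.$$
Repeating the basic test a constant multiple of this many times proves Theorem 1. ∎

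## 4. Lower bounds: proof of Theorem 2

We always take $\varepsilon_0\le\delta/2$. If $\|x\|_p\le\delta n^{1/p}/2$, then $\operatorname{dist}_p(x,L)=\|x\|_p$. We construct many such vectors that satisfy the promise and have disjoint supports, and then apply Lemma 4. Constants in this section may depend on $p,r,R,\delta$.

### 4.1 Parts (a) and (b)

Let $x$ have $s$ equal nonzero entries, with $\|x\|_p=\varepsilon n^{1/p}$. Then $x$ is $\varepsilon$-far, and $\|x\|_r=\varepsilon n^{1/p}s^{1/r-1/p}$.

For (a) take $s=1$. For (b) take $s=\lceil n(\varepsilon/B)^{1/(1/p-1/r)}\rceil$. In the stated ranges of $r$ the promise holds, and there are $\lfloor n/s\rfloor$ such vectors with disjoint supports. ∎

From now on $p\ge2$. Thus $L$ has at least $2^{Rn}$ points with $\|v\|_1\le\|v\|_2^2\le n$. Call these points *short*.

### 4.2 Part (c)

Positive rate alone forces lattice vectors with one tall entry and Gaussian tails. Write $v_1^*\ge v_2^*\ge\cdots$ for the sorted absolute values of the entries of $v$.

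**Lemma 12.** There are $a,K>0$, depending only on $R$, such that the following holds for large $n$. For every $h\ge1$ and every set $F$ with $|F|\le an$, some $v\in L$ satisfies
$$v_F=0,\qquad v_1^*\ge h,\qquad v_s^*\le K\Big(\frac h{\sqrt s}+\sqrt{\ln\frac{en}s}\Big)\quad(1\le s\le n).$$

*Proof.* Take $a$ from Lemma 5 with $\theta=R/8$. Group the short points by their restriction to $F$ and take differences within a largest group. This shows that $L'=\{v\in L:v_F=0\}$ has at least $2^{Rn/2}$ points of Euclidean norm at most $2\sqrt n$.

Put $Z(x)=\sum_{v\in L'}e^{-\|v-x\|_2^2/(2\sigma^2)}$. For a large constant $\sigma$ we have $Z(0)\ge2^{Rn/4}$. Let $X$ take the value $v\in L'$ with probability $e^{-\|v\|_2^2/(2\sigma^2)}/Z(0)$.

Each value has probability at most $2^{-Rn/4}$, and at most $2^{Rn/8}$ integer vectors have $\|v\|_2^2\le an$. So $\mathbb E\|X\|_2^2\ge an/2$. Fix a coordinate $j$ with $\mathbb EX_j^2\ge b:=a/2$.

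Let $f(x)=Z(x)/Z(0)$. Poisson summation gives $f\le1$, and Regev and Stephens-Davidowitz [RS, Corollary 2.2] prove $f(2x)\ge f(x)^4$. Both facts hold in any rank, because the component of $x$ orthogonal to $L'$ contributes an exact Gaussian factor. Define
$$\psi(u)=\ln\mathbb Ee^{\langle u,X\rangle}=\tfrac12\sigma^2\|u\|_2^2+\ln f(\sigma^2u).$$
Then $\psi(u)\ge4^i\psi(u/2^i)$ for every $i\ge0$. Letting $i\to\infty$ and using $\mathbb EX=0$, we obtain
$$\tfrac12\mathbb E\langle u,X\rangle^2\le\psi(u)\le\tfrac12\sigma^2\|u\|_2^2.\tag{5}$$

Put $\zeta=4h/b$. By the Paley–Zygmund inequality and (5), the event $e^{\zeta X_j}\ge\frac12\mathbb Ee^{\zeta X_j}$ has probability at least $\frac14e^{-2\sigma^2\zeta^2}$. On this event, $X_j\ge b\zeta/2-(\ln2)/\zeta\ge h$. Thus, for a constant $K_1$,
$$\Pr[X_j\ge h]\ge e^{-K_1h^2}.$$

Let $|S|=s$. Apply the upper bound in (5) with $u=g/(\sigma\sqrt2)$, where $g$ is a standard Gaussian vector supported on $S$, and average $e^{\psi(u)}$ over $g$. This gives $\mathbb Ee^{\|X_S\|_2^2/(4\sigma^2)}\le2^{s/2}$. By Markov's inequality and a union bound, the probability that some nonempty $S$ satisfies
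$$\|X_S\|_2^2>4\sigma^2\big(K_1h^2+3|S|\ln(en/|S|)\big)$$
is at most $e^{-K_1h^2}\sum_{s\ge1}(\sqrt2/e^2)^s<e^{-K_1h^2}$.

Hence some outcome $v$ has $v_j\ge h$ and admits no such $S$. Taking $S$ to index its $s$ largest entries gives the bound on $v_s^*$. ∎

Apply the lemma with $h=\varepsilon_0n^{1/p}$. Let $x$ consist of the $s=\lceil n^{1-\alpha}\rceil$ entries of $v$ that are largest in absolute value. Since $p>2$, the series $\sum_i i^{-p/2}$ converges, so
$$h\le\|x\|_p\le O(h)+O\big(s^{1/p}\sqrt{\log n}\big)\le\delta n^{1/p}/2$$
for small $\varepsilon_0$ and large $n$. Thus $x$ is $\varepsilon_0$-far.

Using $\sum_{i\le n}(\ln(en/i))^{r/2}=O(n)$ and $1-\alpha=\frac{1/p-1/r}{1/2-1/r}$, we also get
$$\operatorname{dist}_r(x,L)\le\|v-x\|_r=O\big(hs^{1/r-1/2}+n^{1/r}\big)=O(n^{1/r}).$$
So $x$ satisfies the promise with a constant $B_0$.

Repeat the construction, each time taking $F$ to be the union of the earlier supports. This gives $\Omega(n/s)=\Omega(n^\alpha)$ disjoint supports, and proves (c). ∎

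### 4.3 Part (d)

Call a lattice *weakly stable* if each of its sublattices has determinant at least $1$. Duals are taken within the span. We use the following result.

**Subgaussian rounding ([LRR, Theorem 4.2]).** If $\Lambda^*$ is weakly stable and $x\in\operatorname{span}\Lambda$, then there is a random $Y\in\Lambda$ such that $\mathbb EY=x$ and $Y-x$ is subgaussian with an absolute constant. In particular, there is an absolute $K_0$ with
$$\big(\mathbb E|\langle u,Y-x\rangle|^j\big)^{1/j}\le K_0\sqrt j\,\|u\|_2\qquad\text{for all }u\text{ and all }j\ge1.$$

**Lemma 13.** There are constants $a,B_1>0$ such that, for large $n$, some subspace $V$ with $\dim V\ge an$ satisfies $\operatorname{dist}_r(x,L)\le B_1n^{1/r}$ for every $x\in V$.

*Proof.* Let $\sigma$ be a large constant. Choose a sublattice $L_0\subseteq L$ that minimizes $\det(L_0)/\sigma^{\operatorname{rank}L_0}$, where $\det\{0\}=1$. The minimum exists because squared determinants are positive integers. Put $V=\operatorname{span}L_0$. By minimality, $L_0=L\cap V$. Let $\pi$ be the orthogonal projection onto $V^\perp$.

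Minimality has two further consequences.

- A primitive rank-$j$ sublattice $M$ of $L_0^*$ has determinant $\det(L_0\cap M^\perp)/\det L_0\ge\sigma^{-j}$. So $(\sigma^{-1}L_0)^*$ is weakly stable.
- A rank-$j$ sublattice of $\pi(L)$, with preimage $L'\subseteq L$, has determinant $\det L'/\det L_0\ge\sigma^j$. So $\Lambda=\sigma^{-1}\pi(L)$ is weakly stable.

By the first consequence, every $x\in V$ can be rounded to $L_0$ so that each coordinate of the error has $r$-th moment at most $(K_0\sigma\sqrt r)^r$. This proves the distance bound.

To bound $\dim V$, we count the vectors $v\in\Lambda$ with $\|v\|_2\le\sqrt n/\sigma$, following the polynomial method of [LRR, Lemma 4.3]. Choose $N$ so that these vectors are distinct modulo $N\Lambda$. Pick $x$ uniformly from a set of representatives of $N^{-1}\Lambda^*/\Lambda^*$. Round it to $Y\in\Lambda^*$ and put $U=x-Y$. The random variables $\exp(2\pi\mathrm i\langle v,U\rangle)$ are then orthonormal.

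For each of them, the Taylor polynomial of degree $D-1$ has mean square error at most
$$\frac{\mathbb E|2\pi\langle v,U\rangle|^{2D}}{(D!)^2}\le\Big(\frac{K_2n}{\sigma^2D}\Big)^D\le\frac12,$$
where $K_2$ is an absolute constant and $D=\lceil2K_2n/\sigma^2\rceil$. By Bessel's inequality, the number of these vectors is at most twice the number of monomials of degree below $D$ in $n$ variables. By Lemma 5, this is at most $2^{Rn/2}$ when $\sigma$ and $n$ are large.

So the short points of $L$ have at most $2^{Rn/2}$ projections onto $V^\perp$. At least $2^{Rn/2}$ short points therefore lie in a single translate of $V$. Points of that translate are determined by a suitable set of $\dim V$ coordinates. Lemma 5, with $\theta=R/4$, now gives $\dim V\ge an$. ∎

Let $|F|\le an/2$, and let $P$ be the matrix of the orthogonal projection onto $\{x\in V:x_F=0\}$. Then $\operatorname{tr}P\ge an/2$. Every row of $P$ has Euclidean norm at most $1$, and the rows in $F$ vanish.

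*Choosing a scale.* Let $\tau$ range over the $\ell=\Theta(\log n)$ powers of two in $[n^{-1/4},a/4]$. For every real $u$, summing two geometric series gives
$$\sum_\tau\Big(\tau^2\,\mathbf 1_{|u|>\tau}+\tau^{2-r}|u|^r\,\mathbf 1_{|u|\le\tau}\Big)=O(u^2).$$
Write $P=P'+P''$, where $P'$ keeps the entries of absolute value greater than $\tau$. Since $\sum_{i,j}P_{ij}^2\le n$, we can fix a $\tau$ for which
$$\#\{(i,j):P'_{ij}\ne0\}=O\Big(\frac n{\ell\tau^2}\Big),\qquad\sum_{i,j}|P''_{ij}|^r=O\Big(\frac{n\tau^{r-2}}\ell\Big).\tag{6}$$

*A random sparse vector.* Put $\nu=\tau^2\ell^{-2/(r-2)}$. Let $\xi_1,\dots,\xi_n$ be independent, each equal to $\pm\nu^{-1/2}$ with probability $\nu/2$ per sign and to $0$ otherwise. Then $\mathbb E\xi_j^2=1$ and $\mathbb E|\xi_j|^r=\tau^{2-r}\ell$.

Set $x=P'\xi$ and $y=P''\xi$. Then $x_F=0$ and $x+y\in V$. By (6),
$$\mathbb E|\operatorname{supp}x|=O\big(n\ell^{-r/(r-2)}\big).$$
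Rosenthal's inequality states that independent centred variables satisfy $\mathbb E|\sum Z_j|^r\le K_r\big((\sum\mathbb EZ_j^2)^{r/2}+\sum\mathbb E|Z_j|^r\big)$. Applying it to each $y_i$ and using (6) gives
$$\mathbb E\|y\|_r^r=O(n).$$
Moreover,
$$\mathbb E\|x\|_2^2=\sum_{i,j}(P'_{ij})^2\ge\sum_iP_{ii}^2-n\tau^2\ge a^2n/8.$$

The variable $\|\xi\|_2^2/n$ is a binomial variable divided by its mean $\nu n\ge1$, so each of its moments is bounded. We also have $\|x\|_2\le\|\xi\|_2+n^{1/2-1/r}\|y\|_r$. Hence $\mathbb E(\|x\|_2^2/n)^{r/2}=O(1)$. Since $r/2>1$, Hölder's inequality shows that $\|x\|_2^2\ge a^2n/16$ with probability $\Omega(1)$.

By Markov's inequality, some outcome therefore satisfies all three bounds
$$\|x\|_2\ge\frac{a\sqrt n}4,\qquad\|y\|_r=O(n^{1/r}),\qquad|\operatorname{supp}x|=O\big(n\ell^{-r/(r-2)}\big).$$

*Conclusion.* Scale $x$ and $y$ by a common factor, which is $O(1)$, so that $\|x\|_2=\varepsilon_0\sqrt n$. Then $x$ is $\varepsilon_0$-far. Lemma 13 gives $\operatorname{dist}_r(x,L)\le\|y\|_r+B_1n^{1/r}\le B_0n^{1/r}$ for a constant $B_0$.

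As before, repeat with $F$ equal to the union of the earlier supports. This gives $\Omega(\ell^{r/(r-2)})$ disjoint supports, and Lemma 4 proves (d). ∎

## 5. Code-formula lattices: proof of Theorem 3

For $z\in\mathbb Z^n$, let $z^{(i)}=\lfloor z/2^i\rfloor\bmod2$ be its $i$-th digit vector. Then $z\in L$ if and only if $z^{(i)}\in C_i$ for every $i$. Write $d_H$ for Hamming distance.

In [CCGG] it is shown that $\operatorname{dist}_1(2^it,L)\ge d_H(t,C_i)$. The next lemma gains a factor $w_i$ by using the nesting of the codes.

**Lemma 14.** Let $t\in\{0,1\}^n$ and $v\in L$. Suppose $x\in\mathbb Z^n$ satisfies $x\equiv v+2^it\pmod{2^{i+1}}$. Then at least $d_H(t,C_i)$ entries of $x$ have absolute value at least $w_i$.

*Proof.* We have $x^{(i)}=v^{(i)}\oplus t$, which settles the case $i=0$.

For $i\ge1$ we also have $x^{(i-1)}=v^{(i-1)}$. If $|x_j|<2^{i-1}$, then digits $i-1$ and $i$ of $x_j$ are equal: both are $0$ if $x_j\ge0$, and both are $1$ otherwise. At every such $j$, the word $t$ therefore agrees with $v^{(i)}\oplus v^{(i-1)}$, which lies in $C_i$. ∎

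**Proof of (a).** If $t\in C_i$, then $2^it\in L$. By Lemma 14, $\operatorname{dist}_p(2^it,L)^p\ge w_i^p\,d_H(t,C_i)$. So running the lattice tester on $2^it$ tests $C_i$ at distance $(\varepsilon/w_i)^p$. ∎

**Proof of (b), upper bound.** We use the digitwise tester of [CCGG], with the distances $\delta_i$ that attain $S(\varepsilon/4)$. By [BHR], testers for linear codes can be made to accept all codewords with certainty, at a constant-factor cost.

Let $z$ be the input $t$ rounded to the nearest integers. Check that $O(\varepsilon^{-p})$ random coordinates of $t$ are integers, and test each $z^{(i)}$ at distance $\delta_i$. Lattice points always pass.

Let $t$ be $\varepsilon$-far. If $d_H(z^{(i)},C_i)\ge\delta_in$ for some $i$, the corresponding test rejects with probability at least $2/3$. Otherwise replace each digit vector by a nearest codeword. A coordinate whose highest changed digit is $i$ moves by less than $2^{i+1}$. Hence
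$$\operatorname{dist}_p(z,L)^p\le\sum_{i<m}2^{(i+1)p}\delta_in\le(\varepsilon/2)^pn.$$
It follows that $\|t-z\|_p\ge\varepsilon n^{1/p}/2$. So at least $\varepsilon^pn$ coordinates of $t$ are not integers, and the integrality check rejects with probability at least $2/3$. ∎

**Proof of (b), lower bound.** Let $Q=Q_p(L;\varepsilon)$. We use the canonical-tester reduction for full-rank lattices and integer inputs [CCGG, §5]. It gives a random set $J$ of at most $Q$ coordinates such that
$$\rho(t):=\Pr_J[\,t_J\ne v_J\text{ for all }v\in L\,]$$
is at least $1/3$ for every $\varepsilon$-far $t\in\mathbb Z^n$. Since $L$ is a group, $\rho$ is subadditive.

For each $i<m$, choose $t_i\in\{0,1\}^n$ to maximize $D_i=d_H(t_i,C_i)$ subject to $\rho(2^it_i)<1/(3m)$. The zero word satisfies this constraint. Repeating the test $4m$ times shows that
$$q_i(\delta)\le4mQ\qquad\text{for every }\delta>D_i/n.\tag{7}$$

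Let $I$ consist of the indices $i<m$ in one residue class modulo $3$, and put $t=\sum_{i\in I}2^it_i$. Then $\rho(t)<1/3$, so some $x\in t+L$ has $\|x\|_p^p<\varepsilon^pn$.

For $i\in I$, apply Lemma 14 to $x-\sum_{i'\in I,\,i'<i}2^{i'}t_{i'}$. The subtracted vector has entries below $2^{i-2}$. So at least $D_i$ entries of $x$ have absolute value at least $2^{i-2}$. Summing a geometric series in each coordinate gives
$$\sum_{i\in I}2^{(i-2)p}D_i\le\tfrac87\|x\|_p^p.$$
Adding the three residue classes, we get
$$\sum_{i<m}2^{ip}D_i/n<\tfrac{24}7(4\varepsilon)^p<(14\varepsilon)^p.$$
Take each $\delta_i$ slightly above $D_i/n$. Then (7) gives $S(14\varepsilon)\le4m^2Q$. ∎

**Proof of (c).** By [BKSSZ], $q_i(\delta)=O(2^{k_i}+1/\delta)$. In (b), take
$$\delta_i=\tfrac14(\varepsilon/4)^p\,2^{-ip}\,2^{-(m-1-i)/2}.$$
Then $\sum_i2^{ip}\delta_i\le(\varepsilon/4)^p$ and $\sum_i1/\delta_i=O_p((2^m/\varepsilon)^p)$. Also $\sum_i2^{k_i}\le2^{k+1}$. This proves the upper bound.

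For the lower bound, (a) reduces us to bounding $q_{m-1}(\delta)$ for $\delta=(\varepsilon/w_{m-1})^p\le1/4$. The code $C_{m-1}$ has dimension $o(n)$, so a uniformly random word is at distance at least $n/4$ from it with probability $1-o(1)$. Its dual distance is $2^{k+1}$, so fewer than $2^{k+1}$ queries cannot distinguish a random codeword from a random word. Hence $q_{m-1}(\delta)\ge2^{k+1}$.

Next take a word of weight at least $n/4$ that has minimum weight in its coset of $C_{m-1}$. Its restriction to any subset of its support also has minimum weight in its own coset. Cut the support into blocks of size $\lceil\delta n\rceil$. Lemma 4 gives $q_{m-1}(\delta)=\Omega(\min\{n,1/\delta\})$. ∎

**Proof of (d).** The given points satisfy $\|v\|_1\le n$. Each is determined by $v\bmod2^i$ together with $\lfloor v/2^i+1/2\rfloor$. The latter vector has $\ell_1$ norm at most $2^{1-i}n$. By Lemma 5, it takes at most $2^{Rn/2}$ values for a suitable constant $i=i(R)$. There are at most $|C_i|^i$ residues modulo $2^i$. So $\dim C_i\ge Rn/(2i)$.

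We finish with a special case of Randriambololona's product Singleton bound [Ra]. Take a maximal family of pairwise disjoint information sets of $C_i$. It has $T\le2i/R$ members. By maximality, some nonzero codeword is supported in their union. Fix a coordinate $j$ in its support.

For each information set, the codewords of weight one on that set span $C_i$, so one of them is nonzero at $j$. The product of all $T+1$ chosen codewords is nonzero at $j$, has weight at most $T$, and lies in $C_{i+T}$. Multiplying it by $2^{i+T}$ gives a nonzero vector of $L$ with norm at most $T2^{i+T}=O_R(1)$. ∎

## 6. What remains open

- At $p=2$, our bounds leave a gap between polylogarithmic and $n^\theta$.
- For $p\ge2$, the lower bounds that grow with $n$ cover every finite $r$, but not $r=\infty$ with fixed $B$.
- We do not know whether the factor $m^2$ in Theorem 3(b) is needed.
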